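\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{example}[equation]{Example}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{maincorollary*}{Main Corollary}

\title{Birational transformations of finite order of the real projective plane}
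\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all elements of finite order in the real plane Cremona group up to conjugation. This extends the classification of real birational involutions by Cheltsov, Mangolte, Yasinsky and Zimmermann to every order, and settles the cases of the conjugacy problem that they left open. Elements preserving a pencil of rational curves have explicit normal forms with complete invariants. The others make up eight families, of orders $2$, $4$ and $6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{From Bertini to Blanc}
The study of involutions in $\Bir(\p^2_\C)$, begun by Bertini, was completed by Bayle and Beauville \cite{BB}. Blanc \cite{Blanc} then described the conjugacy classes of all elements of finite order. His list consists of one linear class for each order, the de Jonqui\`eres involutions and their roots, and $29$ families acting on del Pezzo surfaces. The purpose of this paper is to obtain the corresponding list over $\R$.

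\subsection{The real plane Cremona group}
Yasinsky classified the subgroups of odd order in $\Bir(\p^2_\R)$ \cite{Yas16} and studied finite groups acting on real del Pezzo surfaces \cite{Yas22}. Robayo \cite{Robayo} treated birational diffeomorphisms of the sphere of prime order.

Cheltsov, Mangolte, Yasinsky and Zimmermann \cite{CMYZ} distributed the involutions into twelve classes. They left open how their classes $\mathfrak{dJ}_1$ and $\mathfrak I_1$ overlap, and how to decide conjugacy inside $\mathfrak T_4''$, $\mathfrak{dJ}_1$, $\mathfrak I_1$ and $\mathfrak I_1'$. Their question whether a Kowalevskaya involution is determined by its fixed curve was answered negatively by Gao \cite{Gao}. To our knowledge, no classification was available for any even order greater than $2$.

\subsection{Notation}
Put $u=x+iy$, and let $R_\theta$ be the rotation $u\mapsto e^{i\theta}u$. When we describe a transformation, coordinates that are not mentioned are left fixed.

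The functions $f,d\in\R(s)^*$ below are considered modulo squares. We denote by $Z(f)\subset\p^1(\C)$ the set of points where $f$ has odd order. An \emph{arc} is a closed interval in the circle $\p^1(\R)$, other than a point or the whole circle.

For a real surface fibred in conics over the $t$-line, let $I\subset\p^1(\R)$ be the image of the real locus of a smooth projective model. The surface is $\R$-rational exactly when $I$ is an arc or the whole circle, and \emph{we always impose this condition}. Finally, put
$$
\Gamma_1=\PGL_2(\R),\quad \Gamma_2=\mathrm{PO}(2),\quad \Gamma_m=\mathrm{PSO}(2)\ \ (m\geqslant3),\quad \Gamma^+=\{s\mapsto\lambda s^{\pm1}:\lambda>0\}.
$$

\subsection{Classification}

\begin{maintheorem*}
Every element of finite order $n\geqslant2$ in $\Bir(\p^2_\R)$ is conjugate to a transformation $g$ from exactly one of the following families.

\smallskip
\noindent\emph{Conic bundle families.}
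\begin{itemize}
\item[($\mathfrak R_n$)] The rotation $R_{2\pi/n}$ of the cylinder $x^2+y^2=1$ in $\mathbb A^3_\R$.

\item[($\mathfrak D_n$)] Here $n=2m$, and $g$ is a rotation $R_\theta$ of order $n$ of the surface
$$x^2+y^2+f(s)=z^2,\qquad s=\Imag(u^m)/\Real(u^m),$$
with $2\theta\equiv\alpha\in[0,\pi]$ modulo $2\pi$. We exclude $f=-1$. If $m=1$, we also exclude those $f$ with $|Z(f)|=2$ that take positive values.

\emph{Invariants:} $\alpha$, and $f$ modulo $\Gamma_m$.

\item[($\mathfrak T_n$)] Here $g=(R_\theta,\ t\mapsto-t)$ acts on
$$x^2+y^2=d(t^2),$$
where $0\leqslant\theta<\pi/2$ and $R_{2\theta}$ has order $n/2$. We require $d$ to change sign at two or more points of $\R\setminus\{0\}$.

\emph{Invariants:} $\theta$, and the function $\operatorname{sign}d(s)$ modulo $\Gamma^+$.

\item[($\mathfrak I$)] Here $n=2$, and $g=R_\pi$ acts on
$$x^2-f(t)y^2=d(t),$$
where $|Z(f)|\geqslant4$ and $I$ is an arc. We exclude the case in which $Z(f)$ consists of four real points and contains both ends of $I$.

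\emph{Invariants:} $(f,I)$ modulo $\Gamma_1$.

\item[($\mathfrak J$)] Here $n=4$, and $g=(R_{\pi/2},\ t\mapsto-t)$ acts on
$$p(t)x^2+p(-t)y^2=d(t^2),$$
where $p\in\R[t]$, and the polynomial $f$ defined by $f(t^2)=-p(t)p(-t)$ is square-free. Let $N$ be the set of negative numbers at which $d$ changes sign. We require the set $\{t: t^2\in Z(f)\cup N\}\cup\partial I$ to have at least four points. We exclude the case in which it has exactly four and $Z(f)$ consists of two points different from $0,\infty$.

\emph{Invariants:} $(f,I,N)$ modulo $\Gamma^+$, which acts on $I$ through $s=t^2$.
\end{itemize}

\noindent\emph{Del Pezzo families.} In each case the equation is $g$-invariant, and the surface is smooth with non-empty connected real locus.
\begin{itemize}
\item[($\mathfrak B_n$)] $n\in\{2,4,6\}$: $w^2=z^3+f_4(x,y)z+f_6(x,y)$ in $\p(1,1,2,3)$, and $g=R_{2\pi/n}$.
\item[($\mathfrak G_n$)] $n\in\{2,6\}$: $w^2=F_4(x,y,z)$ in $\p(1,1,1,2)$, and $g=(R_{4\pi/n},\ w\mapsto-w)$.
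\item[($\mathfrak K_2$)] $w^2=q_4(x,y)-(z^2+q_2(x,y))^2$ in $\p(1,1,1,2)$, where $q_4$ has four real roots, and $g=R_\pi$.
\item[($\mathfrak K_4$)] $w^2=(z^2+a|u|^2)^2-q_4(x,y)$ in $\p(1,1,1,2)$, where $q_4$ is positive definite, and $g=R_{\pi/2}$.
\item[($\mathfrak C_6$)] $zw^2=\Real(u^3)+az|u|^2\pm z^3$ in $\p^3$, and $g=(R_{2\pi/3},\ w\mapsto-w)$.
\end{itemize}

Two members of a conic bundle family are conjugate if and only if they have the same invariants. Two members of a del Pezzo family are conjugate if and only if they are conjugate by an isomorphism of the surfaces. Members of the del Pezzo families preserve no pencil of rational curves.
\end{maintheorem*}

For $n=2$, the families $\mathfrak T_2$, $\mathfrak I$, $\mathfrak B_2$, $\mathfrak G_2$, $\mathfrak K_2$ consist of the Trepalin, Iskovskikh, Bertini, Geiser and Kowalevskaya involutions of \cite{CMYZ}. The families $\mathfrak R_2$ and $\mathfrak D_2$ account for the linear, quadric and de Jonqui\`eres involutions. For odd $n$ there is a single class, which is essentially contained in \cite{Yas16}.

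\begin{maincorollary*}
The following assertions hold in $\Bir(\p^2_\R)$.
\begin{enumerate}
\item Neither of the classes $\mathfrak{dJ}_1$ and $\mathfrak I_1$ of \cite{CMYZ} contains the other. An involution in their union is determined up to conjugation by its fixed curve $C$ and the Euler characteristic $\chi$ of the real locus of its minimal conic bundle. It lies in both classes if and only if $C(\R)$ has two components and $\chi=0$.
\item An element of finite order $n\notin\{2,4,6\}$ preserves a pencil of rational curves.
\item Two rotations $R_\theta,R_{\theta'}$ of $\p^2_\R$ of the same even order are conjugate if and only if $2\theta'\equiv\pm2\theta$ modulo $2\pi$.
\item For every even $n$, there are uncountably many conjugacy classes of elements of order $n$ that become conjugate to one linear map over $\C$.
\end{enumerate}
\end{maincorollary*}

For $n=2$, assertion (4) goes back to \cite{CMYZ}. Non-cyclic finite subgroups are not treated here.

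We follow the strategy of \cite{DI,CMYZ}. Our use of Hilbert's Theorem~90 is in the spirit of \cite{Blanc}. The use of Witt's theorem comes from \cite{CMYZ}, and the families $\mathfrak T_n$ generalise the examples of \cite{Tre,CMYZ}. Section~\ref{s:small} is related to the work of Shramov--Trepalin \cite{ST} and Elagin \cite{El} on birational models of quartic del Pezzo surfaces, but does not use it. For del Pezzo surfaces of degree at most $4$, we quote odd order from \cite{Yas16} and order $2$ from \cite{CMYZ}. The other orders overlap with \cite{Yas22}, and we treat them directly.

\section{Equivariant Minimal Model Program}

Let $S$ be a smooth projective $\R$-rational surface, and let $g\in\Aut(S)$ have order $n\geqslant2$. Put $G=\langle g\rangle$ and $W=G\times\langle\sigma\rangle$, where $\sigma$ is complex conjugation. A map is \emph{equivariant} if it intertwines the chosen generators. Conjugacy classes in $\Bir(\p^2_\R)$ correspond to equivariant birational classes of pairs $(S,g)$.

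Each class contains a \emph{$G$-Mori fibre space}. This is either a \emph{$G$-del Pezzo surface}, with $\Pic(S)^G\simeq\Z$, or a \emph{$G$-conic bundle} $\pi\colon S\to\p^1_\R$, with $\Pic(S)^G\simeq\Z^2$. In the second case, let $\Delta\subset\p^1(\C)$ be the set of points with singular fibre. Then $K_S^2=8-|\Delta|$, and the components of each singular fibre are exchanged by an element of $W$.

An invariant pencil of rational curves gives a $G$-conic bundle by the relative Minimal Model Program. Two $G$-conic bundles are \emph{fibrewise equivalent} if some equivariant birational map between them covers an isomorphism of the bases. Such a map is composed of elementary transformations, so it respects $\Delta$ and $I$.

\subsection{Sarkisov theory}
We need the following part of the classification of links \cite[Theorem 2.6]{Isk96}. For the equivariant setting, see \cite[\S7]{DI} and \cite[\S2.1]{CMYZ}.

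\begin{theorem}\label{t:links}
An equivariant birational map between $G$-Mori fibre spaces is a composition of isomorphisms, elementary transformations of $G$-conic bundles, and the following links.
\begin{enumerate}
\item The blow-up of a $W$-orbit of length $\ell$ on a $G$-del Pezzo surface $S$, giving a $G$-conic bundle, where $(K_S^2,\ell)\in\{(9,1),(9,4),(8,2),(4,1)\}$; and the inverse of such a link.
\item Links between $G$-del Pezzo surfaces $S$ and $S'$, which begin by blowing up a $W$-orbit to obtain a del Pezzo surface.

If $K_S^2\leqslant4$, the link is a birational Geiser or Bertini involution, and $S'$ is equivariantly isomorphic to $S$. If $K_S^2\geqslant5$, then $K_{S'}^2\geqslant5$. A real fixed point on no $(-1)$-curve gives a link to $\p^2$ when $K_S^2\in\{5,8\}$, and to a quadric when $K_S^2=6$. There is no such link with $(K_S^2,\ell)=(8,2)$.
\item The exchange of two $G$-conic bundle structures on a del Pezzo surface of degree $8$, $4$, $2$ or $1$. In degrees $2$ and $1$ the two structures are swapped by the Geiser or Bertini involution, which commutes with $g$.
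\end{enumerate}
\end{theorem}

In particular, the condition $K_S^2\geqslant5$ is a birational invariant of $G$-Mori fibre spaces. Moreover, a $G$-conic bundle has $K_S^2\neq7$, and if $K_S^2\in\{5,6\}$ it arises from a link of kind (1); see \cite[Theorems 4 and 5]{Isk80}.

On a $G$-del Pezzo surface of degree at most $7$, the sum of a $W$-orbit of $(-1)$-curves is a multiple of $K_S$. So the length of the orbit is divisible by $K_S^2$. If $K_S^2\geqslant4$, at most two $(-1)$-curves pass through any point, and therefore a real fixed point lies on none.

\subsection{Real rational surfaces}
By Comessatti's theorem, a smooth projective geometrically rational real surface is $\R$-rational if and only if its real locus is non-empty and connected \cite[Corollary VI.6.5]{Silhol}. For conic bundles this is the condition on $I$ stated above.

The Lefschetz formula gives
\begin{equation}\label{e:lef}
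\chi(S(\C)^\gamma)=3+\tr(\gamma|K_S^\perp)\quad(\gamma\in G),\qquad
\chi(S(\C)^\gamma)=1-\tr(\gamma|K_S^\perp)\quad(\gamma\in G\sigma),
\end{equation}
where $K_S^\perp\subset\Pic(S_\C)\otimes\R$ and $W$ acts on classes of curves.

\begin{theorem}[Witt \cite{Witt}]\label{t:witt}
Every smooth conic over $\R(s)$ has an equation $x^2+y^2=d(s)$. It is determined by the set of real $s$, up to finitely many, for which it has real points. In particular, $d$ is a norm from $\R(s)[\sqrt f]$ if and only if $d>0$ almost everywhere on $\{f<0\}$.
\end{theorem}

\section{Conic bundles}\label{s:conic}

Let $\pi\colon S\to\p^1_\R$ be a $G$-conic bundle, with generic fibre $X$ over $\KK=\R(t)$. Let $\bar g$ be the automorphism induced on the base, and $m$ its order. Then $h=g^m$ is an automorphism of $X$ of order $k=n/m$. Write $\KK_0=\KK^{\bar g}=\R(s)$. In a suitable coordinate there are two possibilities.
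\begin{itemize}
\item \emph{Rotation} through $\alpha\in[0,\pi]$: the map $\bar g$ is induced on $t=y/x$ by $R_{\alpha/2}$, and $s=\Imag(u^m)/\Real(u^m)$. This includes $\bar g=\mathrm{id}$. The function $s$ is real exactly when $t$ is real. For $m\geqslant2$ it is ramified only at $t=\pm i$, and there totally, with values $\pm i$. The centraliser of $\bar g$ acts on $s$ through $\Gamma_m$.
\item \emph{Reflection}: $\bar g(t)=-t$ and $s=t^2$. The centraliser acts on $s$ through $\Gamma^+$.
\end{itemize}
A non-trivial rotation preserves no arc, so in that case $I$ is the whole circle.

\subsection{Twisting}
Suppose that $k\geqslant2$. The fixed scheme of $h$ on $X$ is the spectrum of an \'etale quadratic $\KK$-algebra $\LL$, on which $G/\langle h\rangle$ acts. By Galois descent,
$$\LL=\KK\otimes_{\KK_0}\LL_0,\qquad \LL_0=\LL^G=\KK_0[\sqrt f]$$
for some $f\in\KK_0^*$. Denote the conjugation of $\LL/\KK$ by a tilde.

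Over $\LL$, the fixed scheme consists of two $G$-invariant points $P$ and $\widetilde P$. Choose a function $\xi$ with divisor $P-\widetilde P$. Then
$$
\xi\tilde\xi=a\in\KK^*,\qquad g^*\xi=\beta\xi\quad(\beta\in\LL^*),\qquad h^*\xi=\zeta\xi,\qquad \zeta=\mathrm N_{\LL/\LL_0}(\beta).
$$
Writing $\xi=x+y\sqrt f$ presents $X$ as the conic $x^2-fy^2=a$. Thus $(a,\beta)$ determines the pair $(X,g)$. The element $\zeta\in\LL_0$ is a primitive $k$-th root of unity. So $\zeta=-1$ if $k=2$, and $f=-1$ if $k\geqslant3$.

\begin{lemma}\label{l:twist}
Fix $\bar g$, $\LL_0$ and $\zeta$, and suppose that they are realised by a pair $(a_0,\beta_0)$. Then every $(X,g)$ with these data is given by $(a_0d,\beta_0)$ for some $d\in\KK_0^*$. Two functions $d,d'$ give pairs that are isomorphic by a map inducing the identity on $\LL$ if and only if they have the same sign almost everywhere on $\{f<0\}$.
\end{lemma}

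\begin{proof}
For any other $(a,\beta)$, the quotient $\beta/\beta_0$ has norm $1$ in the cyclic Galois algebra $\LL/\LL_0$. By Hilbert's Theorem~90 it equals $g^*e/e$ with $e\in\LL^*$. Replacing $\xi$ by $\xi/e$, we get $\beta=\beta_0$. Now $g^*a/a=\beta_0\tilde\beta_0=g^*a_0/a_0$, so $d=a/a_0\in\KK_0^*$. Conversely, every $d$ gives a pair with the same data.

An isomorphism as in the statement multiplies $\xi$ by a $g$-invariant element of $\LL^*$. Hence it exists if and only if $d/d'$ is a norm from $\LL_0$. Apply Theorem~\ref{t:witt}.
\end{proof}

\subsection{Explicit models}
In the next statement we drop the exclusions and the lower bounds on numbers of points from the Main Theorem, and we keep the condition on $I$. The surface in $\mathfrak D_n$ is fibred by $t=y/x$.

\begin{proposition}\label{p:models}
Every $G$-conic bundle is fibrewise equivalent to one of the following models:
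\begin{enumerate}
\item[(a)] $\p^1_\R\times\p^1_\R$ with a rotation on each factor, if $\bar g$ is a rotation, $k\neq2$, and $I$ is the circle;
\item[(b)] $x^2+y^2=1-t^2$ with $g=R_\theta$, if $\bar g=\mathrm{id}$, $k\geqslant3$, and $I$ is an arc;
\item[(c)] the model of $\mathfrak D_n$, if $\bar g$ is a rotation, $k=2$, and $I$ is the circle;
\item[(d)] the model of $\mathfrak I$, if $\bar g=\mathrm{id}$, $k=2$, and $I$ is an arc;
\item[(e)] the model of $\mathfrak T_n$, if $\bar g$ is a reflection and $k\neq2$;
\item[(f)] the model of $\mathfrak J$, if $\bar g$ is a reflection and $k=2$.
\end{enumerate}
In cases (c)--(f), the invariants named in the Main Theorem are complete invariants of fibrewise equivalence.
\end{proposition}

\begin{proof}
A fibrewise equivalence covers an element of the centraliser of $\bar g$. This accounts for the groups $\Gamma_m$ and $\Gamma^+$, and it remains to consider equivalences over the identity.

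If $k=1$, then $(X,g)$ descends to a conic $x^2+y^2=d(s)$ over $\KK_0$, which is determined by the sign of $d$. For a rotation, $I$ is the circle, so $d>0$ and we get (a). For a reflection we get (e) with $\theta=0$.

Let $k\geqslant2$, and let $\bar g$ be a rotation. If $k\geqslant3$, the data of Lemma~\ref{l:twist} are realised by a model (a). If $k=2$, they are realised by the model (c), whose fibres are
$$z^2-(1+t^2)x^2=f(s).$$
Indeed, there $h$ acts by $x\mapsto-x$, its fixed curve is $z^2=f(s)$, and $g^*z=z$. Both models have real points in all real fibres. So the twist by $d$ has real points over a general real $t$ exactly when $f(s)>0$ or $d(s)>0$. By Lemma~\ref{l:twist}, its class is determined by $I$. This gives (a)--(d).

Let $\bar g$ be a reflection and $k\geqslant3$. There is a unique identification $\LL_0=\KK_0(i)$ for which $\zeta=e^{2i\theta}$ with $0<\theta<\pi/2$, and every equivalence respects it. Lemma~\ref{l:twist} with $(a_0,\beta_0)=(1,e^{i\theta})$ gives (e) and its invariants.

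Finally, let $\bar g$ be a reflection and $k=2$. Take $f$ to be a square-free polynomial. Writing $\beta=\beta_1+t\beta_2$ with $\beta_i\in\LL_0$, we get $\beta_1^2-s\beta_2^2=-1$. So the curve $w^2=f(s)$ has no general real point with $s<0$, which means that $f<0$ on $(-\infty,0)$.

Thus $-f$ is a positive multiple of a product of factors of three kinds: $-s$, then $c-s$ with $c>0$, and positive definite quadratics. After substituting $s=t^2$, each factor has the form $p(t)p(-t)$ with $p$ real. Hence so has $-f(t^2)$. On the model (f), the function $\xi=p(t)x+y\sqrt f$ gives
$$a=p(t)d(s),\qquad\beta=\sqrt f/p(t).$$
By Lemma~\ref{l:twist} all classes arise in this way, and the class depends only on the sign of $d$ on $\{f<0\}$.

For $s>0$ this sign is determined by $I$. For $s<0$ it is determined by $N$ up to one overall change. That change is immaterial, since $(x,y,t)\mapsto(tx,-ty,t)$ commutes with $g$ and replaces $d$ by $sd$. So $(f,I,N)$ determines the class. Conversely, $f$ and $I$ are invariants by construction, and $N$ is read off from $\Delta$ by the next lemma.
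\end{proof}

\subsection{Singular fibres}

\begin{lemma}\label{l:delta}
In case (a), $\Delta=\varnothing$. In case (b), $|\Delta|=2$. In case (e), $\Delta$ consists of the square roots of the non-zero real numbers at which $d$ changes sign. In cases (c), (d) and (f),
$$\Delta=s^{-1}\big(Z(f)\cup N\big)\cup\partial I,$$
where $N=\varnothing$ in cases (c) and (d).
\end{lemma}

\begin{proof}
Cases (a) and (b) are clear. In (e) and (f) we may take $d$ to be a square-free polynomial with real roots.

In (e), the surface $x^2+y^2=d(t^2)z^2$ is smooth over $t\neq0,\infty$. The components $x=\pm iy$ of a singular fibre are exchanged by $\sigma$ if $t$ is real, and by $g\sigma$ if $t$ is imaginary. Near $t=0$ and $t=\infty$, multiplying $(x,y)$ by a power of $t$ gives an equivariant model with smooth fibre. This settles (e).

Let $k=2$, and let $C$ be the smooth double section fixed by $h$. Then $C/G$ is the curve $w^2=f(s)$. For $b\in\p^1(\C)$, let $C_b$ be the set of points of $C$ over $b$. Since the fixed locus of $h$ is smooth, $h$ is non-trivial on every smooth fibre.

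Suppose that $s(b)\in Z(f)$ and that the fibre over $b$ is smooth. Then $C_b$ consists of the two fixed points of $h$ in this fibre. They have the same image in $C/G$, so a generator of the stabiliser of $b$ in $G$ swaps them. This generator therefore acts on the fibre as an involution, and none of its powers fixes exactly those two points. But $h$ is such a power, a contradiction. So $s^{-1}(Z(f))\subset\Delta$. Clearly also $\partial I\subset\Delta$.

Conversely, let $b\in\Delta$ with $s(b)\notin Z(f)$. Then $C_b$ has two points, so $h$ preserves both components of the fibre. It cannot fix one of them pointwise, since it would then fix both. So $C_b$ has one point on each component, and some element of $W$ swaps these two points. Their images in $C/G$ are distinct, hence complex conjugate. Thus $s(b)$ is real and $f$ is negative near $s(b)$.

If $b$ is real, then $\sigma$ swaps the components, and $b\in\partial I$. Otherwise we are in case (f), with $s(b)<0$. Over such points the surface $p(t)x^2+p(-t)y^2=d(t^2)z^2$ is smooth, and its fibre is singular exactly when $s(b)\in N$. The components of that fibre are exchanged by $g\sigma$, because $f(s(b))<0$. This completes the description of $\Delta$.
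\end{proof}

In case (c) with $m\geqslant2$, we obtain
\begin{equation}\label{e:count}
|\Delta|=2mj+2\varepsilon,\qquad j\in\Z_{\geqslant0},\quad\varepsilon\in\{0,1\},
\end{equation}
where $j=0$ exactly when $f\in\{\pm1,\pm(1+s^2)\}$.

\section{Surfaces of degree at least five}\label{s:large}

Write $D(\alpha,f)$ for the model (c). By Lemma~\ref{l:delta}, the members of the conic bundle families with $K_S^2\geqslant5$ are, up to equality of invariants,
\begin{equation}\label{e:standard}
\mathfrak R_n,\qquad D(\alpha,1),\qquad D(\alpha,-1-s^2),\qquad D(\alpha,1+s^2),
\end{equation}
where the last one occurs only for $n\geqslant4$.

\begin{proposition}\label{p:large-exist}
Every $G$-Mori fibre space with $K_S^2\geqslant5$ is equivariantly birational to one of the models \eqref{e:standard}.
\end{proposition}

\begin{proof}
\emph{Products of rotations.} Such an element is a translation of order $n$ on the torus $\mathrm{SO}(2)^2$. The group $\GL_2(\Z)$ acts transitively on the points of order $n$, so we get $\mathfrak R_n$. By Proposition~\ref{p:models} this also covers $D(\alpha,-1)$: take the second angle $\theta$ with $m\theta=\pi$.

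\emph{The plane.} We may assume that $g=R_\theta$. Blow up the origin. If $n$ is odd, we get a model (a). If $n$ is even, then $k=2$, and $h$ fixes two $g$-invariant sections. So we get $D(\alpha,1)$ with $\alpha\equiv\pm2\theta$.

\emph{Quadrics.} If $g$ has a real fixed point, projection from it leads to the plane. Otherwise we claim that
\begin{equation}\label{e:quadric}
S=\{x^2+y^2\pm z^2=w^2\},\qquad g=(R_\theta,\ z\mapsto-z).
\end{equation}
For the sphere this follows by conjugating $g$ into $\mathrm O(3)$. On $\p^1_\R\times\p^1_\R$, the element $g$ swaps the rulings, so it can be written as $(p,q)\mapsto(q,\gamma p)$. Here $\gamma$ has no real fixed point, so it is a rotation. Formula \eqref{e:quadric} with the minus sign realises every such $\gamma$.

In \eqref{e:quadric}, the order $m$ of $R_{2\theta}$ is $n/2$. Blowing up the two points $x=y=0$ gives a $G$-conic bundle with $|\Delta|=2$ and $k=2$, on whose base $g$ is a rotation through $\pm2\theta$. If $m\geqslant2$, it is $D(\alpha,\pm(1+s^2))$ by \eqref{e:count}. If $m=1$, then $g$ is the antipodal map of the sphere, and we get $D(0,-1-s^2)$.

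\emph{Other del Pezzo surfaces.} Degree $7$ does not occur. In degree $6$, the abelian group $W$ is transitive on the hexagon of $(-1)$-curves, so it acts on it as the rotation group of order $6$. On the complementary torus, $g$ is a translation composed with an automorphism $A$ of order $3$ or $6$. So $g$ has $|\det(1-A)|\in\{3,1\}$ fixed points there, and one of them is real.

In degree $5$, the image of $W$ in the Weyl group $\mathrm S_5$ is abelian of order divisible by $5$. So $n=5$, and $\sigma$ acts trivially on the Picard group. Then $\chi(S(\R))=-3$ is prime to $5$, and again there is a real fixed point. In both degrees Theorem~\ref{t:links}(2) leads to the previous cases.

\emph{Conic bundles.} Those with $K_S^2\in\{5,6\}$ come from the plane or from a quadric. If $\Delta=\varnothing$, Lemma~\ref{l:delta} leaves the model (a), the models $D(\alpha,\pm1)$, and two further cases: (e) with $d\in\{1,s\}$, and (f) with $p=d=1$. These last two are equivalent to $\p^1_\R\times\p^1_\R$ with a reflection on the base and a rotation on the fibre. The other projection turns them into (a) or $D(\alpha,\pm1)$.
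\end{proof}

\begin{proposition}\label{p:large-unique}
The models \eqref{e:standard}, with distinct values of $\alpha$ counted as distinct, are pairwise non-conjugate.
\end{proposition}

\begin{proof}
We may assume that $n=2m$. An equivariant birational map factors into blow-ups and blow-downs of $W$-orbits, so invariance need only be checked on one blow-up.

\emph{Step 1.} The existence of a real fixed point of the involution $g^m$ is an invariant, because a real linear involution has a real eigenvector. Our models have no real singular fibres, so the real fixed locus of $g^m$ is $C(\R)$, where $C$ is the double section fixed by $g^m$. This separates $f=1$ and $f=1+s^2$ from $f=-1-s^2$ and from $\mathfrak R_n$, which is conjugate to $D(\alpha,-1)$.

\emph{Step 2.} Consider the property that every class in $\Pic(S)^G$ contains a $W$-invariant divisor; it expresses the vanishing of the Amitsur group. It is invariant under blow-ups. The model $D(\alpha,-1-s^2)$ has $K_S^2=6$ and no real fixed point, so it is a blow-up of a quadric \eqref{e:quadric}. The property holds there, since $w=0$ is invariant.

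It fails for $\mathfrak R_n$, realised on $\p^1_\R\times\p^1_\R$ with trivial action on the second factor. Indeed, an invariant divisor in the class of $\{\mathrm{pt}\}\times\p^1$ would restrict to an invariant divisor of degree $1$ on the first factor, where all $W$-orbits have even length. This finishes the case $n=2$.

\emph{Step 3.} Let $n\geqslant4$. To each $g$-invariant connected component of $S(\R)^{g^m}$ attach a circle with an action of $g$. This is the component itself if it is a circle, and the circle of tangent directions if it is a point. We claim that the collection of these circles is a birational invariant.

At a real fixed point of $g$, the differential is a rotation of order $n$. So the point is isolated in $S(\R)^{g^m}$, and its blow-up replaces it by the attached circle. The blow-up of any other orbit preserves the existing circles. The new components lie over points moved by $g$, so they are not invariant. This proves the claim.

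For $D(\alpha,1)$ there are two circles, each rotated through $\pm\alpha$. Hence $\alpha$ is an invariant in this case. For $D(\alpha,1+s^2)$, the quotient $C(\R)/G$ is the connected real locus of $w^2=1+s^2$, so there is at most one circle. Thus $f=1$ is separated from $f=1+s^2$.

\emph{Step 4.} It remains to show that $\alpha$ is an invariant when $f=\pm(1+s^2)$. There is only one possible $\alpha$ for $m\leqslant4$, so let $m\geqslant5$. By the previous steps, $g$ is not linearisable. So a link from a $G$-conic bundle of degree $6$ in its class is either an elementary transformation or a contraction to a quadric \eqref{e:quadric}. On such a quadric, the eigenvalues of $g^2$ determine $\pm2\theta$.

The quadric has two orbits of length $2$, namely $P=\{x=y=0\}$ and $P'=\{z=w=0\}$. For $0<j<n$ and $j\neq m$, the element $g^j$ fixes no point outside $P\cup P'$. The fixed locus of $g^m$ is either $P\cup P'$ or a conic. So every other orbit has at least $10$ points, or has at least $5$ points on a conic. In neither case is its blow-up a del Pezzo surface.

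Hence the only links from the quadric are the blow-ups of $P$ and $P'$. The first gives a conic bundle whose base is rotated through $\pm2\theta$. The second gives one on whose base $g$ is a reflection and whose fibres are rotated by $g^2$ through $\pm2\theta$. Both angles are fibrewise invariants. So $\pm2\theta$ is constant along every chain of links, and it equals $\pm\alpha$.
\end{proof}

\section{Conic bundles of small degree}\label{s:small}

We now determine when $G$-conic bundles with $K_S^2\leqslant4$ are equivariantly birational.

\subsection{Degree three}

\begin{lemma}\label{l:three}
Let $T$ be a $G$-del Pezzo surface of degree $4$, and let $p\neq p'$ be real fixed points. The $G$-conic bundles obtained by blowing up $p$ and $p'$ are fibrewise equivalent.
\end{lemma}

\begin{proof}
The conic bundle on the blow-up of $p$ is cut out by the hyperplanes of $\p^4$ containing the tangent plane of $T$ at $p$. These are the tangent hyperplanes at $p$ to the quadrics containing $T$. So its base is the pencil of quadrics. If $q$ is the generic member of the pencil, projection from $p$ identifies the generic fibre with the conic $q=0$ in $\p(p^\perp/p)$, where orthogonality refers to $q$.

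The line through $p$ and $p'$ does not lie on $T$, so $p$ and $p'$ are not orthogonal for $q$. Hence
$$p^\perp/p\simeq\langle p,p'\rangle^\perp\simeq p'^\perp/p'$$
as quadratic spaces. All these identifications are canonical, and so they are equivariant.
\end{proof}

\subsection{Degree four}
Call a $G$-conic bundle with $K_S^2\leqslant4$ \emph{listed} if its model belongs to one of the families of the Main Theorem. By Lemma~\ref{l:delta}, the unlisted ones all have $K_S^2=4$, and they are of three types:
\begin{itemize}
\item[(U1)] model (d), with $|Z(f)|=2$ and $\partial I\cap Z(f)=\varnothing$;
\item[(U2)] model (d), with $Z(f)$ consisting of four real points and containing $\partial I$;
\item[(U3)] model (f), with $|\Delta|=4$ and $Z(f)$ consisting of two points different from $0,\infty$.
\end{itemize}
We first examine the involutions fixing a curve of genus one.

\begin{lemma}\label{l:genus1}
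Consider the models (c) and (d) with $n=2$ and $|Z(f)|=|\Delta|=4$. For a given fixed curve $C$, each row of the following table with the right number of components of $C(\R)$ is exactly one fibrewise class, and there are no other classes.
$$
\begin{array}{c|c|c|c|c}
\text{row}&\text{real points of }Z(f)&\text{components of }C(\R)&I&\chi(S(\R))\\\hline
1&0\quad(f<0)&0&\text{circle}&0\\
2&0\quad(f>0)&2&\text{circle}&0\\
3&2&1&\text{circle}&-2\\
4&2&1&\text{arc}&2\\
5&4&2&\text{circle}&-4\\
6&4&2&\text{arc}&0
\end{array}
$$
\end{lemma}

\begin{proof}
A double cover $C\to\p^1_\R$ is given by the class of an effective real divisor of degree $2$. These divisors form one connected family, unless $C(\R)$ has two components. In that case there are two families, according to whether or not the divisor has a point on each component.

Translation by $x\in\operatorname{Jac}(C)(\R)$ shifts a class of degree $2$ by $2x$, and the identity component of $\operatorname{Jac}(C)(\R)$ is divisible. So the classes in each family are equivalent under $\Aut(C)$. When there are two families, one has no real ramification point and the other has four. Thus $C$ and the number of real points of $Z(f)$ determine $f$ modulo $\Gamma_1$.

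The set $I$ contains $\{f>0\}$, and $\partial I\subset Z(f)$. This leaves the stated possibilities, with two choices of arc in row $6$. The two arcs are exchanged by the projective involution that swaps the ends of each interval of $\{f>0\}$, and this involution preserves $f$.

Finally, a real singular fibre contributes $1$ to $\chi(S(\R))$ if it lies over $\partial I$, and $-1$ otherwise.
\end{proof}

\begin{proposition}\label{p:four}
Every $G$-conic bundle with $K_S^2\leqslant4$ is equivariantly birational to a listed one, which is unique up to fibrewise equivalence.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:links} and Lemma~\ref{l:three}, the fibrewise class can change only through the exchange of two conic bundle structures $\pi_1,\pi_2$ on a del Pezzo surface $S$ of degree $4$. It suffices to prove two statements:
\begin{itemize}
\item such a link never joins two distinct listed classes;
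\item each unlisted class is joined to exactly one class other than itself, and that class is listed.
\end{itemize}

The map $(\pi_1,\pi_2)$ presents $S$ as a double cover
$$w^2=F(x_0,x_1;y_0,y_1)$$
of $\p^1_\R\times\p^1_\R$, branched along a smooth curve of bidegree $(2,2)$. In suitable coordinates, $g$ acts orthogonally on $x$ and on $y$, preserves $F$, and sends $w$ to $\pm w$. Changing the signs of both $x$ and $w$, or of both $y$ and $w$, is the identity of $S$.

By Lemma~\ref{l:delta} and \eqref{e:count}, on each base $g$ is the identity, a reflection, or a half-turn. Two half-turns give $g^2=1$, and then $\pi_1$ is a model (a), contradicting $|\Delta|=4$. The identity together with a half-turn gives $F=A(x)(y_0^2+y_1^2)$ up to exchanging the factors, and this curve is singular. Four cases remain. In the last three, the sign of $w$ can be made $+$ by a change of coordinates.

\smallskip
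\emph{Identity on both bases.} Here $g$ is the covering involution, and both fibrations appear in Lemma~\ref{l:genus1}. They have the same $C$ and the same $\chi(S(\R))$. So they are fibrewise equivalent, or they belong to rows $2$ and $6$. Row $6$ is (U2), and the other rows are listed.

Conversely, let $C(\R)$ have two components. Embed $C$ into $\p^1_\R\times\p^1_\R$ by the double covers of rows $2$ and $6$, and let $S$ be a double cover branched along the image. Then $\Pic(S)^G\simeq\Z^2$. The fibration $\pi_1$ belongs to row $2$, so $S$ is rational and $\chi(S(\R))=0$. Hence $\pi_2$ belongs to row $6$. So each class (U2) is joined to exactly one other class.

\smallskip
\emph{Identity and reflection.} Here $g$ is $y_1\mapsto-y_1$, and
$$F=A_0(x)y_0^2+A_1(x)y_1^2,$$
where $A_0A_1$ has four distinct roots. The fibration $\pi_2$ belongs to $\mathfrak T_2$ and is listed. The fibration $\pi_1$ has $f=A_0$, so it is of type (U1), and the roots of $A_1$ are the ends of $I$. The set $I$ is the closure of $\{A_0>0\}\cup\{A_1>0\}$, so $A_1$ is positive inside $I$.

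Thus $(f,I)$ determines $A_0$ and $A_1$ up to positive factors, and therefore determines $(S,g)$. Conversely, for any class (U1) these conditions define a smooth surface. Its first projection lies in that class and has $|\Delta|=4$ singular fibres, so it is a $G$-conic bundle.

\smallskip
\emph{Half-turn and reflection.} Here $g$ is $(x_0,x_1,y_1)\mapsto(-x_1,x_0,-y_1)$. The fibration $\pi_1$ belongs to $\mathfrak D_4$ and is listed. After a rotation of $x$, and with $t=y_1/y_0$, the equation becomes
$$w^2=p(t)x_0^2+p(-t)x_1^2,\qquad p(t)=a+2ct+bt^2.$$
Smoothness gives $abc\neq0$, and we may rescale so that $a,b\in\{\pm1\}$ and $c>0$. If $a=b=-1$, the image of $S(\R)$ under $\pi_2$ is empty or disconnected. So we may assume that $a=1$. The surface is smooth unless $b=c=1$. The fibration $\pi_2$ is of type (U3), with
$$f=-(1+\mu s+s^2),\qquad\mu=2b-4c^2,$$
and $I$ is the circle if $b=1$ and an arc if $b=-1$.

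On the other hand, a class (U3) has $N=\varnothing$ and, after rescaling, $f=-(1+\mu s+s^2)$ for a unique $\mu<2$ with $\mu\neq-2$. If $\mu>-2$, then $I$ is the circle. If $\mu<-2$, then $I$ is the circle or one of two arcs, which are exchanged by $t\mapsto1/t$. So the classes (U3) correspond bijectively to the pairs $(b,c)$, and each of them determines exactly one $(S,g)$.

\smallskip
\emph{Two reflections.} Here $g$ is $(x_1,y_1)\mapsto(-x_1,-y_1)$, and
$$F=\sum_{i,j}a_{ij}x_i^2y_j^2+2e\,x_0x_1y_0y_1.$$
Smoothness gives $a_{ij}\neq0$. Both fibrations belong to $\mathfrak T_2$, and we show that they are equivalent. Put $x_0=1$, $x_1=t$ and $y_1=ty$. The generic fibre of $\pi_1$ descends to the conic
$$w^2=(a_{00}+a_{10}s)y_0^2+2es\,y_0y+s(a_{01}+a_{11}s)y^2.$$
For small $s\neq0$, it has no real point exactly when $a_{00}<0$ and $a_{01}s<0$. So the function $d$ of the model (e) changes sign at $0$ if and only if $a_{00}<0$. By symmetry, it changes sign at $\infty$ if and only if $a_{11}<0$.

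It changes sign at exactly two other points, and the total number of sign changes is even. Hence $a_{00}a_{11}>0$, and we may rescale so that $a_{00}=a_{11}$. Now
$$(x_0,x_1;y_0,y_1;w)\mapsto(y_1,y_0;x_1,x_0;w)$$
is an automorphism of $S$ that commutes with $g$ and exchanges $\pi_1$ and $\pi_2$.

\smallskip
Each unlisted type appears in only one of the four cases, so both statements follow.
\end{proof}

\section{Del Pezzo surfaces of small degree}\label{s:dp}

\begin{proposition}\label{p:dp}
Let $S$ be a $G$-del Pezzo surface with $K_S^2\leqslant4$. If $K_S^2=4$, then $g$ has a real fixed point. If $K_S^2\leqslant3$, then $(S,g)$ belongs to one of the del Pezzo families of the Main Theorem. Conversely, every member of these families is a $G$-del Pezzo surface.
\end{proposition}

By \cite[Theorem 1.2]{Yas16}, an $\R$-rational $G$-del Pezzo surface with $|G|$ odd has degree at least $5$. For $n=2$, the proposition is proved in \cite[\S\S5, 6 and 9.1]{CMYZ}. In the rest of this section, $n\geqslant4$ is even.

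\subsection{Degree four}
Let $S\subset\p(V)=\p^4$, and let $Q_1,\dots,Q_5$ be the singular quadrics containing $S_\C$. We recall some standard facts; see \cite[\S6.4]{DI}.

The space $K_S^\perp$ has a basis $e_1,\dots,e_5$, where $e_i$ is the difference of the two classes of conics cut out by planes in $Q_i$. The group $W$ acts by signed permutations with an even number of sign changes. If $Q_i$ is real, then $\sigma e_i=e_i$ exactly when the corresponding form of rank $4$ has positive discriminant. The automorphisms acting trivially on the pencil of quadrics are the even sign changes in coordinates diagonalising the pencil, and they act by the same sign changes on the $e_i$. Since $n>2$, the action of $g$ on the pencil is non-trivial.

Suppose that this action is a rotation. It preserves a real set of five points, so its order is $5$ or $3$.

If the order is $5$, all the $Q_i$ are real. Then $\sigma$ is an even sign change commuting with a $5$-cycle, so it is trivial. But $g$ has an invariant vector in $K_S^\perp$, a contradiction.

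If the order is $3$, we may assume that $Q_1,Q_2,Q_3$ are real and that $\sigma$ swaps $Q_4$ and $Q_5$. The involution $\sigma$ makes an even number of sign changes on $\langle e_4,e_5\rangle$. It is a scalar on $\langle e_1,e_2,e_3\rangle$, so that scalar is $1$. Since $g$ commutes with $\sigma$, it has the same sign on $e_4$ and $e_5$. So it has an invariant vector in $\langle e_1,e_2,e_3\rangle$, again a contradiction.

Thus $g$ acts on the pencil as a reflection, say inducing the permutation $(12)(34)$, and $n=4$. Lift $g$ to $\mathrm{SL}(V)$, and let $V_\pm$ be the eigenspaces of $g^2$.

If $\dim V_-=4$, then $g^2=-1$ on $\langle e_1,\dots,e_4\rangle$, so $ge_5=e_5$. The form $Q_5$ on $V_-$ is preserved up to sign by the complex structure $g$, so its discriminant is positive. Then $e_5$ is $W$-invariant, which is impossible.

Hence $\dim V_-=2$, and we may assume that $g^2=-1$ on $\langle e_1,e_2\rangle$. Then $ge_5=-e_5$, and $g$ has an invariant vector $v\neq0$ in $\langle e_3,e_4\rangle$. Necessarily $\sigma v=-v$.

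Suppose that $g$ has no real fixed point. The pencil is spanned by an invariant form and an anti-invariant form, and both split along $V_-\oplus V_+$. By smoothness, $g$ is not a scalar on $V_+$. So it acts there as $\pm\mathrm{diag}(1,1,-1)$, in coordinates $y_1,y_2,y_3$. The points of $S$ on the line $\{y_3=0\}\subset\p(V_+)$ are fixed, and so they are not real. We can therefore write $S$ as
$$a(x_1^2+x_2^2)+y_1^2+y_2^2+cy_3^2=x_1^2-x_2^2+2y_1y_3=0,\qquad ac\neq0.$$
The second form is $Q_5$. It has signature $(2,2)$, so $\sigma e_5=e_5$.

The trace of $g\sigma$ is $0$ on $\langle e_1,e_2\rangle$, at most $0$ on $\langle e_3,e_4\rangle$, and $-1$ on $e_5$. By \eqref{e:lef}, the map $g\sigma$ has a fixed point, and this point is fixed by $g^2$. Now $g^2$ has four fixed points. Two of them are the non-real fixed points of $g$, and these are not fixed by $g\sigma$. The other two are given by
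$$x_1=x_2=y_1=y_2^2+cy_3^2=0$$
and are swapped by $g$. So they are also swapped by $\sigma$, which means that $c>0$. Since $S(\R)\neq\varnothing$, we have $a<0$. After rescaling, $S$ is given by
$$x_1^2+x_2^2=y_1^2+y_2^2+y_3^2,\qquad x_1^2-x_2^2=2\mu y_1y_3,$$
with $\mu>0$, and $\mu\neq1$ by smoothness.

If $\mu<1$, then $x_1x_2$ has no zero on $S(\R)$ and takes both signs, so $S(\R)$ is disconnected. If $\mu>1$, then $Q_3$ and $Q_4$ are the forms
$$y_2^2+(y_1\mp y_3)^2-(1\mp\mu^{-1})x_1^2-(1\pm\mu^{-1})x_2^2.$$
They have signature $(2,2)$, so $\sigma v=v$. Both cases are impossible, so $g$ has a real fixed point.

\subsection{Degree three}
Orbits of lines have length divisible by $3$, so $G$ contains an element $\eta$ of order $3$. As the degree is odd, $G$ lifts to a subgroup of $\GL_4(\R)$ preserving the cubic form.

Suppose that $\eta$ has no eigenvalue $1$. Then $\R^4=\C^2$, with $\eta$ acting as a scalar, and the form is the real part of a complex binary cubic. This cubic has distinct roots, by smoothness. They give three disjoint real lines on $S$, which are permuted by $G$. This contradicts $\Pic(S)^G\simeq\Z$.

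So $\eta=R_{2\pi/3}$, and the form is
$$\Real(\kappa u^3)+|u|^2\ell(z,w)+c(z,w).$$
Smoothness shows that $\kappa\neq0$ and that $c$ has distinct roots. The element $g$ multiplies $u$ by a cube root of unity. It acts on $(z,w)$ by a real matrix preserving $c$. Such a matrix is determined by its permutation of the roots, so its order is at most $3$. As $n$ is even, it is a reflection, and $n=6$. Rescaling gives the family $\mathfrak C_6$.

Conversely, in that family $g^{\pm1}$ fix one point, $g^{\pm2}$ fix three points, and $g^3$ fixes a point and a smooth cubic curve. By \eqref{e:lef}, the traces of the elements of $G$ on $K_S^\perp$ add up to $6-4+0-2=0$. So $\Pic(S)^G\simeq\Z$.

\subsection{Degree two}
Write $S$ as $w^2=F_4(x,y,z)$, with $g=(R_\theta,\ w\mapsto\varepsilon w)$, where $\varepsilon=\pm1$ and $F_4$ is invariant. If $R_\theta$ has order at least $5$, then $F_4$ is a polynomial in $|u|^2$ and $z^2$, and $S$ is singular. If it has order $3$, then $\varepsilon=-1$, and we get $\mathfrak G_6$. There $g^3$ is the Geiser involution, so $\Pic(S)^G\simeq\Z$.

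It remains to consider $\theta=\pi/2$. After rescaling $z$, the equation is
$$w^2=\delta(z^2+a|u|^2)^2-q_4(x,y),\qquad\delta=\pm1,$$
where $q_4$ is invariant and has distinct roots. The involution $g^2$ fixes a curve of genus one and two points. By \eqref{e:lef}, its invariant subspace $U\subset K_S^\perp$ has dimension $3$.

Over the $j$-th root of $q_4$ lie two $(-1)$-curves $L_j^\pm$, given by $w=\pm\sqrt\delta\,(z^2+a|u|^2)$. The classes $v_j=L_j^+-L_j^-$ lie in $U$ and satisfy $v_j^2=-6$ and $v_i\cdot v_j=2$ for $i\neq j$. So they span $U$, with the single relation $\sum v_j=0$. Moreover,
$$gv_j=\varepsilon v_{g(j)},\qquad\sigma v_j=\delta v_{\sigma(j)}.$$
On $\p^1(\C)$, the map $g$ fixes only the zeros of $|u|^2$, and these are not roots of $q_4$. The map $g\sigma$ has no fixed point. So $g$ permutes the roots by a double transposition, and $\sigma$ acts on them trivially or by another double transposition.

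Suppose that the roots are real. Then $U^W=0$ forces $\delta=-1$. In that case $S(\R)$ projects to $\{q_4\leqslant0\}\subset\p^1(\R)$, which consists of two disjoint arcs swapped by $g$. So $S(\R)$ is empty or disconnected, a contradiction.

So the roots are not real. Then $U$ is the sum of the three non-trivial characters of the Klein group $W/\langle g^2\rangle$, twisted by the character $(\varepsilon,\delta)$. Hence $U^W=0$ if and only if $\varepsilon=\delta=1$. If $q_4$ were negative definite, the sign of $w$ would disconnect $S(\R)$. We obtain exactly the family $\mathfrak K_4$.

\subsection{Degree one}
Write $S$ as $w^2=z^3+f_4z+f_6$. Every real automorphism is represented by a matrix in $\GL_2(\R)$ that acts on $(x,y)$ and preserves $f_4$ and $f_6$. The matrix $-1$ gives the Bertini involution. So $g$ is a rotation of order $n$.

If $n\geqslant8$, then $f_4$ and $f_6$ are multiples of powers of $|u|^2$, and $S$ is singular. Hence $n\in\{4,6\}$, and we get $\mathfrak B_n$. In both cases $G$ contains the Bertini involution, so $\Pic(S)^G\simeq\Z$. This proves Proposition~\ref{p:dp}.

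\begin{example}
The five del Pezzo families of orders $4$ and $6$ are non-empty. They contain the following surfaces, where $\epsilon\neq0$ is small:
\begin{gather*}
\mathfrak B_4:\ w^2=z^3+(x^2+y^2)(x^4+y^4),\qquad
\mathfrak B_6:\ w^2=z^3+\Real(u^6),\\
\mathfrak G_6:\ w^2=z^4-|u|^4+\epsilon z\Real(u^3),\qquad
\mathfrak K_4:\ w^2=z^4-x^4-y^4,\qquad
\mathfrak C_6:\ zw^2=\Real(u^3)+z^3.
\end{gather*}
\end{example}

\section{Classification}

\subsection{Proof of the Main Theorem: classification}
Regularise the given element on a $G$-Mori fibre space $S$. If $K_S^2\geqslant5$, apply Proposition~\ref{p:large-exist}. If $S$ is a $G$-del Pezzo surface of degree at most $3$, apply Proposition~\ref{p:dp}. If $S$ is a $G$-del Pezzo surface of degree $4$, the same proposition provides a real fixed point, and its blow-up is a $G$-conic bundle of degree $3$. The remaining case is a $G$-conic bundle with $K_S^2\leqslant4$, which is covered by Proposition~\ref{p:four}.

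\subsection{Proof of the Main Theorem: conjugation}
By Theorem~\ref{t:links}, a $G$-del Pezzo surface of degree at most $3$ is, up to equivariant isomorphism, the only $G$-Mori fibre space in its birational class. This proves the assertions about conjugacy and invariant pencils for the del Pezzo families. These families are distinguished from one another by the degree, the order, and whether $G$ contains the Geiser involution.

For the conic bundle families, equal invariants imply conjugacy by Proposition~\ref{p:models}. Conversely, take two conjugate members. By Theorem~\ref{t:links}, either both have $K_S^2\geqslant5$ or both have $K_S^2\leqslant4$. In the first case, Proposition~\ref{p:large-unique} applies. In the second case, they are fibrewise equivalent by Proposition~\ref{p:four}. So, by Proposition~\ref{p:models}, they belong to the same family and have the same invariants. \qed

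\section{Proof of the Main Corollary}

(1) In \cite{CMYZ}, the classes $\mathfrak{dJ}_1$ and $\mathfrak I_1$ consist of the involutions of Lemma~\ref{l:genus1} for which $I$ is the circle and an arc, respectively. So $\mathfrak{dJ}_1$ is the union of rows $1,2,3,5$, and $\mathfrak I_1$ is the union of rows $4,6$. By the proof of Proposition~\ref{p:four}, the only identification is that of rows $2$ and $6$, and it takes place for every $C$ with two real components. The table now gives all the assertions.

(2) The del Pezzo families have orders $2$, $4$ and $6$.

(3) By the proof of Proposition~\ref{p:large-exist}, a rotation $R_\theta$ of even order is conjugate to $D(\alpha,1)$ with $\alpha\equiv\pm2\theta$. By Proposition~\ref{p:large-unique}, the angle $\alpha$ is an invariant.

(4) Consider $g=(R_\theta,\ t\mapsto-t)$ on the surface
$$x^2+y^2=(t^2+1)(t^2+c),\qquad c>1,$$
with $\theta=0$ if $n=2$ and $\theta=2\pi/n$ otherwise. This element belongs to $\mathfrak J$ if $n=4$, and to $\mathfrak T_n$ otherwise. The ratio $c$ of the two points where $d$ changes sign is invariant under $\Gamma^+$. So distinct values of $c$ give distinct conjugacy classes. Over $\C$, the functions $u$ and $t$ generate the function field, and $g$ is the linear map $(u,t)\mapsto(e^{i\theta}u,-t)$. \qed

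\begin{thebibliography}{99}

\bibitem{BB} L. Bayle, A. Beauville, \emph{Birational involutions of $\mathbf P^2$}, Asian J. Math. \textbf{4} (2000), 11--17.

\bibitem{Blanc} J. Blanc, \emph{Elements and cyclic subgroups of finite order of the Cremona group}, Comment. Math. Helv. \textbf{86} (2011), 469--497.

\bibitem{CMYZ} I. Cheltsov, F. Mangolte, E. Yasinsky, S. Zimmermann, \emph{Birational involutions of the real projective plane}, J. Eur. Math. Soc. \textbf{28} (2026), 3653--3711.

\bibitem{DI} I. Dolgachev, V. Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, in: Algebra, Arithmetic, and Geometry, Vol.~I, Progr. Math. \textbf{269}, Birkh\"auser, 2009, 443--548.

\bibitem{El} A. Elagin, \emph{A categorical Torelli theorem for quartic del Pezzo surfaces}, arXiv:2603.26579.

\bibitem{Gao} R. Gao, \emph{Generalized Iskovskikh surfaces and unirationality of del Pezzo surfaces of degree $2$}, arXiv:2610.39284.

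\bibitem{Isk80} V. Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields}, Math. USSR Izv. \textbf{14} (1980), 17--39.

\bibitem{Isk96} V. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys \textbf{51} (1996), 585--652.

\bibitem{Robayo} M. F. Robayo, \emph{Prime order birational diffeomorphisms of the sphere}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{16} (2016), 909--970.

\bibitem{ST} C. Shramov, A. Trepalin, \emph{Birational geometry of del Pezzo surfaces of degree $4$}, arXiv:2512.19660.

\bibitem{Silhol} R. Silhol, \emph{Real algebraic surfaces}, Lecture Notes in Math. \textbf{1392}, Springer, 1989.

\bibitem{Tre} A. Trepalin, \emph{Quotients of conic bundles}, Transform. Groups \textbf{21} (2016), 275--295.

\bibitem{Witt} E. Witt, \emph{Zerlegung reeller algebraischer Funktionen in Quadrate. Schiefk\"orper \"uber reellem Funktionenk\"orper}, J. Reine Angew. Math. \textbf{171} (1934), 4--11.

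\bibitem{Yas16} E. Yasinsky, \emph{Subgroups of odd order in the real plane Cremona group}, J. Algebra \textbf{461} (2016), 87--120.

\bibitem{Yas22} E. Yasinsky, \emph{Automorphisms of real del Pezzo surfaces and the real plane Cremona group}, Ann. Inst. Fourier \textbf{72} (2022), 831--899.

\end{thebibliography}

\end{document}
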